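\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\TM}{T_1\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremprime}{Theorem 2$'$}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Kronecker sequences along closed horocycles]{A short proof of the
equidistribution of Kronecker sequences along closed horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marklof and Str\"ombergsson proved that, for every $\nu>0$ and almost every
$\alpha$, the points $m\alpha$ ($m=1,\ldots,M$) placed on a closed horocycle of
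length $M^\nu$ equidistribute in the unit tangent bundle of a hyperbolic surface
of finite area. Their proof rests on the spectral theory of automorphic forms.
We give a short proof that uses only mixing of the geodesic flow, Parseval's
formula on the circle and the divisor bound. The argument is uniform over all
long horocycles of length at most $M^\nu$. It also applies to test functions
growing like any power $\gamma<1$ of the height in the cusps. This range is
optimal, and is larger than the original one when $\nu>1$.
\end{abstract}

\maketitle

\section{Introduction}

Many questions in number theory ask whether a long unipotent orbit remains
equidistributed when only a sparse set of its points is kept. The pair
correlation of $n^2\alpha$ modulo one is an example. Rudnick and Sarnak
\cite{RS} showed that it is Poissonian for almost all $\alpha$, and Marklof and
Str\"ombergsson \cite{MS} derived this from an equidistribution theorem for
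Kronecker sequences on closed horocycles. The purpose of this note is to give a
simple proof of the latter theorem.

Let $\HH$ be the upper half-plane, with hyperbolic distance $d$, and let
$\Gamma\subset G=\PSL(2,\R)$ be a cofinite Fuchsian group with a cusp at
$\infty$ whose stabilizer is generated by $z\mapsto z+1$. Put
$\M=\Gamma\backslash\HH$ and $\TM=\Gamma\backslash T_1\HH$. We write
$(z,\theta)$ for the unit vector at $z$ making the angle $\theta$ with the upward
vertical, and $\langle f\rangle$ for the mean of $f$ over $\TM$ with respect to
$y^{-2}dx\,dy\,d\theta$. The vectors $(x+iy,0)$, $x\in\R/\Z$, form a closed
horocycle of length $1/y$. Its limiting behaviour is classical.

\begin{theorem}[Sarnak \cite{S}]\label{sarnak}
If $f:\TM\to\C$ is bounded and continuous, then
\[
\int_0^1 f(x+iy,0)\,dx\to\langle f\rangle\qquad\text{as } y\to0.
\]
\end{theorem}

The theorem we shall prove says that, for typical $\alpha$, the $M$ points
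$x=\alpha,2\alpha,\ldots,M\alpha$ can take the place of the whole horocycle, even
if its length is a large power of $M$.

\begin{theorem}\label{main}
There is a set $P=P(\Gamma)\subset\R$ of full Lebesgue measure with the following
property. If $\alpha\in P$, $\nu>0$, and $f:\TM\to\C$ is bounded and continuous,
then
\begin{equation}\label{limit}
\frac1M\sum_{m=1}^M f(m\alpha+iy,0)\to\langle f\rangle
\end{equation}
uniformly as $M\to\infty$ and $y\to0$ subject to $y\ge M^{-\nu}$.
\end{theorem}

The main theorem of \cite{MS} (Theorem 2 there) asserts \eqref{limit} in the range
$C_1M^{-\nu}\le y\le C_2M^{-\nu}$. It follows from Theorem \ref{main} with $\nu+1$
in place of $\nu$.

\begin{remark}
In \cite[Theorem 2$'$]{MS} the function $f$ may grow like the power $\gamma$ of
the height in the cusps, where $\gamma<\min(1,\frac12(1+1/\nu))$. In Section
\ref{unbounded} we obtain every $\gamma<1$, for every $\nu$. The application to
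$n^2\alpha$ needs $\nu=2$ and $\gamma=\frac12$; see \cite[Proposition 8.1]{MS}.
\end{remark}

The proof in \cite{MS}, which is the only earlier one we know of, decomposes $f$
into Maass forms and Eisenstein series of all even weights. It estimates each
component by means of Whittaker expansions and Rankin--Selberg bounds.
Reassembling $f$ then requires uniform control of the spectral expansion and of
excursions into the cusps, even when $f$ has compact support. Spectral methods
are also used by Burrin, Shapira and Yu \cite{BSY} for the related problem of
translated rational points.

Our observation is that automorphy is needed only for the mean of $f$ along the
horocycle. The deviation of the sum in \eqref{limit} from this mean tends to zero,
for almost all $\alpha$, for \emph{every} bounded Lipschitz function on $\HH$ of
period one. There are two steps. Proposition \ref{mean} bounds the deviation on
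average over $\alpha$. Lemma \ref{near} passes to individual $\alpha$, for all $M$
and $y$ at once, by the convergence of a single series.

Several ingredients are borrowed. The combination of Parseval's formula, Cauchy's
inequality and the divisor bound is applied to eigenfunctions in
\cite[Proposition 3.1]{MS}. Estimates of this kind for one fixed function on the
circle go back to Koksma's work on Khinchin's conjecture; see \cite{BW}. Expanding
the test function itself in $x$ and appealing to Theorem \ref{sarnak} is done at
the end of \cite[\S6]{MS}, for diophantine $\alpha$ and in a range with $\nu<1$.
Continuity in $\log M$ and $\log y$ is exploited in \cite[\S4]{MS}. Lemma
\ref{near} is a two-parameter form of the argument of Davenport, Erd\H os and
LeVeque \cite{DEL}.

\begin{remark}
Our method does not exhibit any particular $\alpha\in P$. Explicit diophantine
conditions are given in \cite[Theorem 3]{MS} for certain $\nu<2$, and we do not
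reprove that result. A recent preprint of Hille \cite{Hi} uses Hecke operators to
treat $\nu=2$ for the groups $\Gamma_0(r)$ and all irrational $\alpha$ of
irrationality exponent less than three.
\end{remark}

\section{Geometric preliminaries}\label{prelim}

We identify $\TM$ with $\Gamma\backslash G$ through $g\mapsto g(i,0)$, and put
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\bar n(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
\]
Then $(x+iy,0)$ corresponds to $n(x)a(y)$, and $\langle f\rangle=\int f\,d\lambda$,
where $\lambda$ is the $G$-invariant probability measure on $\Gamma\backslash G$.

Fix a countable set $\mathcal D$ of real functions in $C_c^\infty(\TM)$ which is
dense in $C_c(\TM,\R)$ for the supremum norm. We record two routine facts.

\begin{lemma}\label{dense}
Let $\lambda_1,\lambda_2,\ldots$ be probability measures on $\TM$. If
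$\int f\,d\lambda_j\to\langle f\rangle$ for all $f\in\mathcal D$, then the same
holds for all bounded continuous $f$.
\end{lemma}

\begin{proof}
By density it holds on $C_c(\TM)$. Choose $\chi\in C_c(\TM)$ with $0\le\chi\le1$
and $\langle1-\chi\rangle<\varepsilon$. Then
$\int(1-\chi)\,d\lambda_j<\varepsilon$ for large $j$. Hence replacing $f$ by
$\chi f$ changes either side by at most $\varepsilon\sup|f|$.
\end{proof}

Call a function $F:\HH\to\R$ \emph{$K$-regular} if, for all $z,w\in\HH$,
\[
F(z+1)=F(z),\qquad |F(z)|\le K,\qquad |F(z)-F(w)|\le K\,d(z,w).
\]

\begin{lemma}\label{regular}
If $f\in\mathcal D$, then $F(z)=f(z,0)$ is $K$-regular for some $K$.
\end{lemma}

\begin{proof}
Clearly $F$ is periodic and bounded. With $g=n(x)a(y)$, the components
$y\,\partial_xF$ and $y\,\partial_yF$ of its hyperbolic gradient are the
derivatives at $t=0$ of $f(gn(t))$ and $f(ga(e^t))$. These derivatives are
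continuous functions of $g\in\Gamma\backslash G$ with compact support, so they
are bounded.
\end{proof}

To show that no spectral theory enters through Theorem \ref{sarnak}, we include
its well-known proof by Margulis' thickening argument, cf.\ Eskin and McMullen
\cite{EM}. It uses Hedlund's theorem that the geodesic flow is mixing
(\cite{He}; see also \cite[Ch.~III]{BM}): for $\varphi\in L^1(\lambda)$ and
$f\in L^\infty(\lambda)$,
\begin{equation}\label{mixing}
\int\varphi(g)f(ga(y))\,d\lambda(g)\to\langle\varphi\rangle\langle f\rangle
\qquad\text{as } y\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sarnak}]
By Lemma \ref{dense} we may take $f\in\mathcal D$. Given $\varepsilon>0$, choose
$r>0$ such that $|f(g\bar n(t)a(e^u))-f(g)|\le\varepsilon$ for all $g$ and all
$t,u\in[0,r]$. The map $(x,t,u)\mapsto\Gamma n(x)\bar n(t)a(e^u)$ is a local
diffeomorphism. It therefore sends normalized Lebesgue measure on
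$[0,1]\times[0,r]^2$ to a probability measure of the form $\varphi\,d\lambda$.
Since
\[
n(x)\bar n(t)a(e^u)\,a(y)=n(x)a(y)\,\bar n(ty)a(e^u),
\]
the integral in \eqref{mixing} is within $\varepsilon$ of
$\int_0^1f(x+iy,0)\,dx$ for all $y\le1$. Now let $y\to0$, and then
$\varepsilon\to0$.
\end{proof}

\section{Averages of periodic functions for generic $\alpha$}\label{periodic}

The group $\Gamma$ plays no part in this section. For a continuous function
$F:\HH\to\R$ with $F(z+1)=F(z)$, we write
\[
S_F(M,y,\alpha)=\frac1M\sum_{m=1}^MF(m\alpha+iy),\qquad
I_F(y)=\int_0^1F(x+iy)\,dx,
\]
and $D_F(M,y,\alpha)=S_F(M,y,\alpha)-I_F(y)$.

\begin{proposition}\label{mean}
Let $\nu>0$ and let $F$ be $K$-regular. Then, for $M\ge1$ and $y\ge M^{-\nu}$,
\[
\int_0^1|D_F(M,y,\alpha)|\,d\alpha\le C_\nu KM^{-1/3},
\]
where $C_\nu$ depends only on $\nu$.
\end{proposition}

\begin{proof}
The function $x\mapsto F(x+iy)$ is bounded by $K$ and is $(K/y)$-Lipschitz. By
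Parseval's formula for this function and its derivative, its Fourier coefficients
$c_n$ satisfy
\begin{equation}\label{parseval}
\sum_{n\in\Z}(1+n^2y^2)|c_n|^2\le2K^2.
\end{equation}
In particular its Fourier series converges absolutely, and
\[
D_F(M,y,\alpha)=\frac1M\sum_{l\ne0}
\Bigl(\sum_{\substack{1\le m\le M\\ m\mid l}}c_{l/m}\Bigr)e^{2\pi il\alpha}.
\]
Put $\varepsilon=1/(3+3\nu)$. By the divisor bound \cite[Theorem 315]{HW}, the
inner sum has at most $C|l|^\varepsilon$ terms, with $C=C(\varepsilon)$.
Parseval's formula and Cauchy's inequality give, on writing $l=mn$,
\[
\int_0^1|D_F|^2\,d\alpha
\le\frac C{M^2}\sum_{m=1}^M\sum_{n\ne0}|mn|^\varepsilon|c_n|^2
\le\frac CM\Bigl(\frac My\Bigr)^\varepsilon\sum_{n\ne0}|ny|^\varepsilon|c_n|^2.
\]
Here $(M/y)^\varepsilon\le M^{1/3}$ and $|ny|^\varepsilon\le1+n^2y^2$. By
\eqref{parseval} the right side is at most $2CK^2M^{-2/3}$, and Cauchy's
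inequality finishes the proof.
\end{proof}

We next show that, for almost all $\alpha$, every pair $(M,y)$ in our range lies
close to a pair at which $D_F$ is small.

\begin{lemma}\label{near}
Let $F$ be continuous of period one, and let $\nu,\delta>0$. Suppose that
\begin{equation}\label{saving}
\int_0^1|D_F(M,y,\alpha)|\,d\alpha=O(M^{-\delta})
\qquad\text{uniformly for } M^{-\nu}\le y\le1.
\end{equation}
Then almost every $\alpha\in\R$ has the following property. For each
$\varepsilon\in(0,1]$ there is an $M_0$ such that, whenever $M\ge M_0$ and
$M^{-\nu}\le y\le\frac12$, we have $|D_F(N,t,\alpha)|\le\varepsilon$ for some
integer $N$ and some real $t$ with
\begin{equation}\label{box}
M\le N\le(1+\varepsilon)M,\qquad y\le t\le(1+\varepsilon)y.
\end{equation}
\end{lemma}

\begin{proof}
Consider the series
\[
\sum_{N=1}^\infty\frac1N\int_{N^{-\nu}}^1|D_F(N,t,\alpha)|\,\frac{dt}t.
\]
It has period one in $\alpha$, and its integral over $[0,1]$ is
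$O(\sum_NN^{-1-\delta}\log N)$, which is finite. So it converges for almost all
$\alpha$. For such an $\alpha$, choose $M_0$ so that the terms with $N\ge M_0$ sum
to less than $\varepsilon^3/4$.

Every pair in \eqref{box} satisfies $N\ge M_0$ and $N^{-\nu}\le t\le1$. Also,
\eqref{box} allows at least $\varepsilon M$ integers $N$, each at most $2M$. If
$|D_F|>\varepsilon$ throughout \eqref{box}, these pairs would contribute at least
\[
\varepsilon M\cdot\frac1{2M}\cdot\varepsilon\log(1+\varepsilon)
\ge\frac{\varepsilon^3}4,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $f\in\mathcal D$, let $\nu$ be a positive integer, and put $F(z)=f(z,0)$. By
Lemma \ref{regular}, $F$ is $K$-regular for some $K$, so \eqref{saving} holds by
Proposition \ref{mean}. Let $P_{f,\nu}$ be the set of full measure given by Lemma
\ref{near}.

Take $\alpha\in P_{f,\nu}$ and $\varepsilon\in(0,1]$. For $M\ge M_0$ and
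$M^{-\nu}\le y\le\frac12$, choose $(N,t)$ as in that lemma. Since
$d(x+iy,x+it)=\log(t/y)$, we have
\[
|S_F(M,y,\alpha)-S_F(N,t,\alpha)|\le K\log\frac ty+2K\,\frac{N-M}N\le3K\varepsilon.
\]
Consequently
\[
|S_F(M,y,\alpha)-\langle f\rangle|\le(3K+1)\varepsilon+|I_F(t)-\langle f\rangle|.
\]
As $t\le2y$, the last term tends to zero with $y$, by Theorem \ref{sarnak}. Since
$\varepsilon$ is arbitrary, \eqref{limit} holds for these $f$, $\nu$ and $\alpha$.

Let $P$ be the intersection of the countably many sets $P_{f,\nu}$. Let
$\alpha\in P$ and $\nu>0$, and take any sequence $(M_j,y_j)$ with $M_j\to\infty$,
$y_j\to0$ and $y_j\ge M_j^{-\nu}$. Rounding $\nu$ up to an integer, we see that
\eqref{limit} holds along this sequence for all $f\in\mathcal D$. By Lemma
\ref{dense} it holds for all bounded continuous $f$. \qed

\section{Unbounded test functions}\label{unbounded}

For each parabolic fixed point $\eta\in\R\cup\{\infty\}$ of $\Gamma$, choose
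$g_\eta\in G$ such that $g_\eta\eta=\infty$ and $g_\eta\Gamma_\eta g_\eta^{-1}$ is
generated by $n(1)$. The function $h_\eta(z)=\im g_\eta z$ does not depend on this
choice. We have $h_\infty(z)=\im z$, and $h_{W\eta}(Wz)=h_\eta(z)$ for
$W\in\Gamma$. The \emph{invariant height} is
\[
\Y(z)=\sup_\eta h_\eta(z).
\]
We use the standard decomposition of $\M$ into a compact part and finitely many
disjoint cuspidal zones \cite[Ch.~2]{I}, in the following form:
\begin{enumerate}
\item[(a)] $\Y$ is finite, and each set $\{\Y\le T\}$ is compact modulo $\Gamma$;
\item[(b)] for some $B\ge1$, the horodiscs $\{h_\eta>B\}$ are pairwise disjoint.
\end{enumerate}
Each $\log h_\eta$ is $1$-Lipschitz for the distance $d$, and hence so is $\log\Y$.

\begin{theoremprime}
The set $P$ in Theorem \ref{main} can be chosen so that the conclusion holds for
every continuous $f:\TM\to\C$ satisfying $f(z,\theta)=O(\Y(z)^\gamma)$ for some
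$\gamma\in[0,1)$.
\end{theoremprime}

One cannot allow $\gamma=1$, since $\langle\Y\rangle=\infty$. As in
\cite[\S\S4--5]{MS}, the task is to bound the averages of $\Y^s$ for $s<1$. In
place of Eisenstein series we use a truncation and the next lemma. Its proof
follows the familiar device of measuring chords of disjoint horodiscs; compare
\cite{HM}. We write $|J|$ for the Lebesgue measure of a set $J\subset\R$.

\begin{lemma}\label{cusp}
For $0<y\le1$ and $T>0$,
\[
\bigl|\{x\in[0,1):\Y(x+iy)>T\}\bigr|\le B/T.
\]
\end{lemma}

\begin{proof}
We may assume that $R=T/B>1$. Then $h_\infty(x+iy)<T$, so only real $\eta$
matter. For these, the bottom row of $g_\eta$ has the form $(c,-c\eta)$, and
\[
h_\eta(x+iy)=\frac{y}{c^2((x-\eta)^2+y^2)}.
\]
This is homogeneous of degree $-1$ in $(x-\eta,y)$. Hence the intervals
$J_\eta(y,T)=\{x\in\R:h_\eta(x+iy)>T\}$ satisfy
$|J_\eta(y,T)|=R^{-1}|J_\eta(Ry,B)|$. Since $J_{\eta+1}=J_\eta+1$, the measure to
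be estimated is at most
\[
\sum_{0\le\eta<1}|J_\eta(y,T)|=\frac1R\sum_{0\le\eta<1}|J_\eta(Ry,B)|.
\]
By (b), the intervals on the right and all their integer translates are pairwise
disjoint. So the last sum is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem 2$'$]
Fix a positive integer $\nu$ and a rational $s\in(0,1)$, and let $F=\Y^s$. For
$K\ge1$ write $F=F_1+F_2$ with $F_1=\min(F,K)$. The function $F_1$ is $K$-regular,
because $u\mapsto\min(e^{su},K)$ is $K$-Lipschitz and $\log\Y$ is $1$-Lipschitz.
By Lemma \ref{cusp}, for $y\le1$,
\[
I_{F_2}(y)\le\int_K^\infty Bu^{-1/s}\,du=AK^{1-1/s},\qquad A=\frac{Bs}{1-s}.
\]
The case $K=1$ gives $I_F(y)\le A+1$. Theorem \ref{sarnak} for $F_1$ then gives
$\langle F\rangle\le A+1$, on letting $K\to\infty$.

Since $F_2\ge0$ and $\alpha\mapsto m\alpha$ preserves Lebesgue measure on $\R/\Z$,
we have $\int_0^1|D_{F_2}|\,d\alpha\le2I_{F_2}(y)$. Applying Proposition
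\ref{mean} to $F_1$, we get
\[
\int_0^1|D_F(M,y,\alpha)|\,d\alpha\le C_\nu KM^{-1/3}+2AK^{1-1/s}
\qquad(M^{-\nu}\le y\le1).
\]
The choice $K=M^{1/6}$ shows that $F$ satisfies \eqref{saving}. Now use Lemma
\ref{near} with $\varepsilon=1$. In \eqref{box} we have $M\le N\le2M$ and
$0<F(x+iy)\le2F(x+it)$. Thus, for almost all $\alpha$, all large $M$ and all
$y\in[M^{-\nu},\frac12]$,
\begin{equation}\label{height}
S_F(M,y,\alpha)\le4S_F(N,t,\alpha)\le4(I_F(t)+1)\le4A+8.
\end{equation}
Remove from $P$ the exceptional null sets of the countably many pairs $(\nu,s)$.

Finally, let $\alpha\in P$ and let $f=O(\Y^\gamma)$ be continuous. Choose a
rational $s\in(\gamma,1)$, and let $\varepsilon>0$. By (a),
$|f|\le\varepsilon\Y^s$ outside a compact subset of $\TM$. Multiplying $f$ by a
cutoff, we obtain $f_0\in C_c(\TM)$ with $|f-f_0|\le\varepsilon\Y^s$ everywhere.
Theorem \ref{main} for $f_0$, together with \eqref{height} and
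$\langle\Y^s\rangle\le A+1$, yields
\[
\limsup\Bigl|\frac1M\sum_{m=1}^Mf(m\alpha+iy,0)-\langle f\rangle\Bigr|
\le(5A+9)\varepsilon
\]
as $M\to\infty$ and $y\to0$ with $y\ge M^{-\nu}$. Since $\varepsilon$ and the
integer $\nu$ are arbitrary, the theorem follows.
\end{proof}

\end{document}
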